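\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[centering,includehead,width=140mm,height=21cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\calM}{\mathcal M}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}[2]{\calM_0(#1,#2)}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Berg}{Berg}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
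\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Local equations for tropical moduli spaces]
  {Local equations for moduli spaces of curves in tropical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical geometry, moduli spaces of stable maps, intersection theory}

\begin{abstract}
  Gathmann and Ochse showed that weights on rigid local curves in a smooth
  tropical hypersurface or rational curve glue to a moduli cycle of the expected
  dimension, provided that they are compatible in resolution dimension $1$. We
  give a short proof of this theorem. After choosing a root for the curves, the
  moduli space is locally cut out of a single fan by a product of cocycles, one
  for each vertex. The compatibility of these local descriptions then amounts
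  to regrouping the factors.
\end{abstract}

\maketitle

\section{Introduction}

Many curve counts in algebraic geometry are intersection numbers on moduli
spaces of stable maps. For rational tropical curves in $\RR^N$ the corresponding
moduli spaces are balanced fans \cite{GKM09}, and can be used in the same way.
Other targets are harder, since the set of all tropical curves in a given
variety is often too large. A smooth tropical cubic surface, for example, may
contain infinitely many lines \cite{Vig10}.

For a smooth hypersurface or rational curve $X\subset\RR^N$, Gathmann and Ochse
\cite{GO17}, building on \cite{Och13}, single out a complex $\mm X\Sigma$ of
rational curves of degree $\Sigma$ that has the expected dimension. They assign
to each vertex $V$ of a curve a local moduli space $\calM_V$, whose expected
dimension modulo translations is the \emph{resolution dimension} of $V$. Weights
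are prescribed in resolution dimension $0$, and all others are obtained from
them by gluing. Their main theorem \cite[Theorem 3.16, Corollaries 3.17 and
3.18]{GO17} states that if this yields balanced spaces in resolution dimension
$1$, then all gluings are compatible and $\mm X\Sigma$ is a tropical cycle. It
is applied to covers of tropical curves in \cite{GMO17}.

In their proof the curves are cut into pieces with bounded ends. A gluing is the
composition of an intersection with diagonals, a quotient, a push-forward, and a
second quotient. To compare two gluings these operations have to be interchanged.
This requires a theory of partially open cycles and their quotients, several
rules for pull-backs of diagonals, and a computation with matroid rank functions
that shows these pull-backs to be local.

The purpose of this paper is to prove the theorem, with the same weights,
without interchanging any such operations. We declare one end of the curves to
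be the root. The curves in $\RR^N$ of which \emph{only the root end} is required
to lie in $X$ then form, locally, a matroidal fan $B$. In the same way $\calM_V$
lies in a matroidal fan $B_V$, and is therefore cut out of it by a cocycle
$\Phi_V$. We show that near a curve $C$
\[ \mm X\Sigma=\prod_V\pi_V^*\Phi_V\cdot B, \]
where $V$ runs over the vertices of $C$, and the linear map $\pi_V$ extracts the
part of a curve near $V$. The right hand side is visibly a cycle of the expected
dimension. It does not depend on the choice of the $\Phi_V$, because each factor
forces the edges leaving its vertex into $X$, and these are the root ends for the
next factors. Passing to a nearby curve only replaces each factor by a product
of factors.

We keep from \cite{GO17} the definitions, the induction on the classification
number, and the final observation that there is no balancing condition in
codimension $2$. Beyond the calculus of rational functions \cite{AR10}, we use
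that matroid fans carry an intersection product \cite{FR13}, and that the space
of trees is such a fan \cite{AK06,FR13}. Our main tool, Lemma \ref{lem-cocycle},
is known: its first part is due to Fran\c cois \cite{Fra13}, and both parts
follow from the Poincar\'e duality of Gross and Shokrieh \cite{GS21}. For
rational weights it has a short proof, which we include, so that we do not rely
on these two papers.

Section \ref{sec-prelim} contains this lemma and coordinates for rooted curves.
In Section \ref{sec-gluing} we prove the product formula (Theorem \ref{thm-main})
and deduce the theorem of Gathmann and Ochse (Corollaries \ref{cor-cycle} and
\ref{cor-dim1}). Appendix \ref{sec-compare} shows that our weights are theirs.

\section{Preliminaries} \label{sec-prelim}

\subsection{Tropical intersection theory}

\begin{notation}[Cycles and cocycles]
  All vector spaces come with a lattice, which is respected by linear maps and
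  by the linear parts of affine maps. A \emph{cycle} $Z$ is a balanced,
  pure-dimensional rational polyhedral complex with weights in $\QQ$, up to
  refinement. Its support $|Z|$ is the union of the closed maximal cells of
  non-zero weight. Fans may have any point as their apex. The \emph{star} of $Z$
  at $p$ is the fan with apex $p$ that agrees with $Z$ near $p$.

  A \emph{rational function} is a continuous piecewise affine function with
  rational slopes on the ambient vector space. A \emph{cocycle} $\Phi$ of degree
  $k$ is a formal $\QQ$-linear combination of products of $k$ rational
  functions. Taking divisors repeatedly gives a cycle $\Phi\cdot Z$ of
  codimension $k$ in $Z$ \cite[Section 3]{AR10}. This operation is commutative,
  local on $|Z|$, and compatible with isomorphisms and with taking the product
  of $Z$ with another cycle.
\end{notation}

\begin{definition}[Matroidal fans]
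  A fan $Y$ is \emph{matroidal} if $Y\times\RR^m$ is isomorphic, for some $m$,
  to the Bergman fan $\Berg(M)$ of a loop-free matroid $M$, with all weights $1$.
\end{definition}

Vector spaces and the standard $r$-dimensional tropical linear spaces
$L^k_r\subset\RR^k$ are matroidal. So are products and stars of matroidal fans
\cite[Lemmas 2.1 and 2.2]{FR13}. If a matroidal fan $Y$ is invariant under a
rational subspace $L$, then $Y/L$ is matroidal since $Y\cong(Y/L)\times L$.

By \cite[Theorem 4.5]{FR13} there is a bilinear product $*$ on the cycles in
$\Berg(M)$ such that $\Berg(M)*A=A$ and $(\varphi\cdot A')*A=\varphi\cdot(A'*A)$
for all rational functions $\varphi$. Hence $\Phi\cdot A=(\Phi\cdot\Berg(M))*A$.
For any cycle $A$ in a matroidal fan $Y$ it follows that
\begin{equation} \label{eq-zero}
  \Phi\cdot Y=0\quad\Longrightarrow\quad\Phi\cdot A=0.
\end{equation}

\begin{lemma} \label{lem-cocycle}
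  Let $Y$ be a matroidal fan.
  \begin{enumerate}
  \item \label{cocycle-a}
    Every fan cycle $A$ in $Y$ with the same apex is of the form $\Phi\cdot Y$.
    If $A$ and $Y$ are invariant under a rational subspace $L$, the functions in
    $\Phi$ can be chosen $L$-invariant.
  \item \label{cocycle-b}
    Let $Z$ be any cycle, and let $f$ be an affine map sending a neighborhood of
    a point $z$ in $|Z|$ into $Y$. If $\Phi\cdot Y=\Psi\cdot Y$ near $f(z)$, then
    $f^*\Phi\cdot Z=f^*\Psi\cdot Z$ near $z$. In particular,
    $z\in|f^*\Phi\cdot Z|$ implies $f(z)\in|\Phi\cdot Y|$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{cocycle-a} After dividing by $L$ we may assume $L=0$. Choose a complete
  simplicial fan containing refinements of $Y$ and $A$ as subfans. For each ray
  $\rho$ let $x_\rho$ be the function that is linear on the cones, $1$ on the
  primitive vector of $\rho$, and $0$ on the other rays. Let $P_j$ be the
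  finite-dimensional space of cocycles of degree $j$ in the $x_\rho$.

  A $j$-dimensional cycle $D$ on this fan defines a linear form $\lambda_D$ on
  $P_j$, sending $\Psi$ to the weight of the apex in $\Psi\cdot D$. If $D\ne0$
  then $\lambda_D\ne0$. Indeed, let $\rho$ be a ray of a cone $\sigma$ of
  non-zero weight, and $\tau$ the opposite facet. As $x_\rho$ vanishes on all
  other $j$-dimensional cones containing $\tau$, the weight of $\tau$ in
  $x_\rho\cdot D$ is non-zero, and we conclude by induction on $j$.

  Now let $j=\dim A$ and $k=\dim Y-j$. Suppose that $\Psi\in P_j$ is annihilated
  by $\lambda_{\Phi\cdot Y}$ for all $\Phi\in P_k$. This means
  $\lambda_{\Psi\cdot Y}=0$, so $\Psi\cdot Y=0$, and thus $\lambda_A(\Psi)=0$ by
  \eqref{eq-zero}. By linear algebra, $\lambda_A=\lambda_{\Phi\cdot Y}$ for some
  $\Phi\in P_k$. Hence $A=\Phi\cdot Y$.

  \ref{cocycle-b} We may assume $\Psi=0$. Replacing the cycles and functions by
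  the conical extensions of their germs, we may also assume $f(|Z|)\subset Y$
  and $\Phi\cdot Y=0$. If $U$ is the ambient space of $Z$, the graph of $f$ over
  $Z$ is a cycle isomorphic to $Z$ in the matroidal fan $U\times Y$. Now apply
  \eqref{eq-zero} to this graph.
\end{proof}

\subsection{Moduli spaces of rooted curves}

A \emph{curve} of degree $\Sigma=(v_1,\dots,v_n)$ in $\RR^N$ is a metric tree
$\Gamma$ with unbounded ends $x_1,\dots,x_n$, together with a continuous map
$h:\Gamma\to\RR^N$ that has constant slope in $\ZZ^N$ on each edge, is balanced
at each vertex, and has outward slope $v_i$ on $x_i$. We allow $n=2$ if
$v_1\ne0$.

\begin{construction}[Coordinates]
  Call $x_1$ the \emph{root}. Choose a height function $t:\Gamma\to\RR$ that
  grows with slope $1$ along all paths coming from the infinite point of $x_1$.
  Then $h=a-tv_1$ on $x_1$ for some $a\in\RR^N$. For distinct $j,k\ge2$ let
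  $t_{jk}$ be the height at which the paths to $x_j$ and $x_k$ separate. These
  numbers determine $(\Gamma,t)$, and the vectors $(t_{jk})$ form a fan $T_n$ of
  dimension $n-2$. Up to sign, it is the Bergman fan of the complete graph
  $K_{n-1}$, see \cite{AK06} and \cite[Section 7]{FR13}.

  Let $e$ be an edge, and let $J\subset\{2,\dots,n\}$ index the ends whose path
  from the root runs through $e$. By balancing, the slope of $h$ on $e$ is
  $v_e=\sum_{k\in J}v_k$. Integrating from the root gives, for any $j\in J$,
  \begin{equation} \label{eq-edge}
    h=a_e+tv_e\ \text{ on }e,\qquad\text{where}\quad
    a_e=a+\sum_{k\notin J\cup\{1\}}t_{jk}\,v_k.
  \end{equation}
  Adding a constant to $t$ moves $((t_{jk}),a)$ along $u=(1,\dots,1,v_1)$. The
  space of all curves of degree $\Sigma$ is therefore
  \[ \mm{\RR^N}\Sigma=(T_n\times\RR^N)/\RR u, \]
  with the image of the standard lattice. If there is a contracted end, then by
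  \eqref{eq-edge} this is the fan $\calM_{0,n}\times\RR^N$ of \cite{GKM09}. For
  $n=2$ it is $\RR^N/\RR v_1$.
\end{construction}

\begin{construction}[Pieces]
  Let $C$ be a curve, possibly with some $2$-valent points regarded as vertices.
  A \emph{piece} of $C$ is the vertex set $S$ of a non-empty subtree. Keeping the
  edges at these vertices, and prolonging those that leave $S$ to infinity, gives
  a curve $C_S$ of some degree $\Sigma_S$. Its root is the edge $e_S$ that leads
  from $S$ towards the root of $C$. We write $V$ for the piece $\{V\}$.

  A curve $C'$ near $C$ arises by slightly changing lengths and position, and
  replacing vertices by small trees. So all edges of $C$ persist in $C'$, and the
  same cutting and prolonging gives a curve $\pi_S(C')$ of degree $\Sigma_S$. If
  we choose one end of $C$ behind each non-root end of $C_S$, the coordinates of
  $\pi_S(C')$ are the $t_{jk}$ for the chosen ends, together with $a_{e_S}$. By
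  \eqref{eq-edge}, $\pi_S$ is thus the restriction of a linear map.
\end{construction}

\section{Gluing by local equations} \label{sec-gluing}

From now on $X\subset\RR^N$ is a smooth hypersurface or smooth rational curve,
with its coarsest polyhedral structure. Its star at an interior point of an
$m$-dimensional cell is isomorphic to some $L^k_r\times\RR^m$. Hence it is
matroidal, and again a target of the same kind. We first recall the setting of
\cite{GO17}.

\begin{notation}[Curves in $X$]
  The vertices of a curve $C$ in $X$ are its points of valence at least $3$ and
  the isolated points of $h^{-1}(\sigma)$ for the cells $\sigma$ of $X$. We
  disregard straight lines inside one cell, which have no vertex. The \emph{type}
  $\alpha$ of $C$ records the tree, and the open cell of $X$ containing each
  vertex and open edge. The curves of type $\alpha$ form a relatively open
  polyhedron $\calM(\alpha)$ in $\mm{\RR^N}\Sigma$, and the closures of these
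  \emph{cells} form a polyhedral complex.

  Let $X_V$ and $X_e$ be the stars of $X$ at a vertex $V$ and at an interior point
  of an edge $e$. All cells of $X_e$ are invariant under $\RR v_e$. We identify
  vertices having the same pair $(X_V,\Sigma_V)$, and write $m_V$ for the
  dimension of the minimal cell of $X_V$.

  The curves of degree $\Sigma_V$ in $X_V$ are the \emph{local curves} for $V$.
  The translates of $C_V$ along the minimal cell of $X_V$ are called
  \emph{trivial}, and all others \emph{resolutions} of $V$. The trivial curves
  form an affine space of dimension $m_V$. Translating and rescaling shows that it
  is a proper face of every cell of resolutions.
\end{notation}

\begin{remark}[Nearby curves] \label{rem-near}
  Let $C$ be a curve in $X$. A curve $C'$ near $C$ lies in $X$ if and only if
  $\pi_V(C')$ lies in $X_V$ for all vertices $V$ of $C$. In this case the vertices
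  of $C'$ are partitioned into pieces $S_V$ with $C'_{S_V}=\pi_V(C')$. Indeed, $X$
  agrees with $X_V$ near $h(V)$. Around the rest of an adjacent edge $e$ it agrees
  with $X_e$, and so does $X_V$ around the prolongation of $e$. In these regions
  an edge of slope $v_e$ can neither leave the target nor acquire a vertex.
\end{remark}

\begin{notation}[Dimensions]
  Let $K_X\cdot\Sigma$ be the degree of the pull-back $h^*K_X$ of the canonical
  divisor. It depends only on $X$ and $\Sigma$: for a hypersurface it is the sum
  of the slopes at infinity of the defining polynomial in the directions $v_i$,
  and for a curve it is $\deg h\cdot\deg K_X$. As $h^*K_X$ is supported at the
  vertices, we have
  \begin{equation} \label{eq-K}
    K_X\cdot\Sigma=\sum_VK_{X_V}\cdot\Sigma_V.
  \end{equation}
  The \emph{virtual dimension} is $\vdim(X,\Sigma)=n-3+\dim X-K_X\cdot\Sigma$. The
  \emph{resolution dimension} and the \emph{classification number} of a vertex
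  are
  \[ \rdim V=\vdim(X_V,\Sigma_V)-m_V\qquad\text{and}\qquad
     c_V=\val V+\dim X-m_V. \]
\end{notation}

\begin{lemma}[{\cite[Lemma 3.6]{GO17}}] \label{lem-class}
  If $W$ is a vertex of a resolution of $V$, then $c_W<c_V$.
\end{lemma}

\begin{proof}
  We have $m_W\ge m_V$, and $\val W\le\val V$ since different edges at $W$ lead to
  different ends. If both were equalities, the curve would consist of straight
  rays starting in the minimal cell of $X_V$. It would then be trivial.
\end{proof}

\begin{definition}[Moduli spaces and moduli data]
  A cell $\calM(\alpha)$ is \emph{maximal} if it has dimension $\vdim(X,\Sigma)$
  and no curve in its closure has a vertex of negative resolution dimension. The
  maximal cells and their faces form the complex $\mm X\Sigma$. We set
  $\calM_V=\mm{X_V}{\Sigma_V}$.

  If $\rdim V=0$, then $\calM_V$ is the affine space of trivial curves.
  \emph{Moduli data} consist of a weight $\omega_V\in\QQ$ on this space for every
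  such $V$. We fix moduli data from now on.
\end{definition}

We come to the main construction. As in \cite{GO17}, it will be applied
recursively.

\begin{construction}[The cycle $\calZ_C$] \label{con-Z}
  Let $C$ be a curve in $X$. For a piece $S$ consider the matroidal fan
  \[ B_S=(T_{|\Sigma_S|}\times X_{e_S})/\RR u\ \subset\ \mm{\RR^N}{\Sigma_S} \]
  of all curves whose root end lies in $X_{e_S}$. Its dimension is
  $|\Sigma_S|-3+\dim X$. If $S$ contains all vertices of $C$ we just write $B$.

  Assume that for every vertex $V$ of $C$ the complex $\calM_V$ has been given
  weights that make it a cycle. Both $\calM_V$ and $B_V$ are fans with apex $C_V$,
  invariant under translations along the minimal cell of $X_V$. Since $X_V$ agrees
  with $X_{e_V}$ around an interior point of $e_V$, we have $\calM_V\subset B_V$
  near the apex, and hence everywhere. By Lemma \ref{lem-cocycle}\,\ref{cocycle-a}
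  we can write
  \[ \calM_V=\Phi_V\cdot B_V \]
  with a cocycle $\Phi_V$ of degree $K_{X_V}\cdot\Sigma_V$ whose functions are
  invariant under these translations. We define $\calZ_C$ to be the germ at $C$ of
  the cycle
  \[ \prod_V\pi_V^*\Phi_V\cdot B. \]
  By \eqref{eq-K} its dimension is $\vdim(X,\Sigma)$.
\end{construction}

\begin{lemma}[Comparison] \label{lem-compare}
  If $C$ has type $\alpha$, then $\calZ_C$ is the germ at $C$ of the gluing cycle
  $\calZ(\alpha)$ of \cite[Construction 3.12]{GO17}. In particular, it depends
  neither on the cocycles $\Phi_V$ nor on the choice of the root.
\end{lemma}

We recall the definition of $\calZ(\alpha)$ and prove this in Appendix
\ref{sec-compare}, using only Lemma \ref{lem-cocycle}. The next statement is the
key step of our argument.

\begin{lemma}[Exchanging factors] \label{lem-exchange}
  Let the vertices of a curve $C$ in $X$ be partitioned into pieces $S$. For each
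  $S$ let $X_S$ be a star of $X$ that agrees with $X$ around the vertices in $S$.
  Let $\Psi_S$ be a cocycle such that, near $C_S$, the cycle $A_S=\Psi_S\cdot B_S$
  is supported on curves in $X_S$. Then the germ at $C$ of
  \[ \prod_S\pi_S^*\Psi_S\cdot B \]
  depends only on the germs of the cycles $A_S$ at $C_S$, and each $\pi_S$ maps its
  support into $|A_S|$.
\end{lemma}

\begin{proof}
  We intersect $B$ with one factor at a time, moving away from the root. Let $Z$
  be the germ obtained just before the factor of $S$, and let $e=e_S$. We claim
  that $\pi_S$ maps $|Z|$ into $B_S$, that is, $a_e\in X_e$ on $|Z|$. If $e$ is the
  root of $C$, this holds by the definition of $B$. Otherwise $e$ leaves an earlier
  piece $S'$, and by induction $\pi_{S'}$ maps $|Z|$ to curves in $X_{S'}$. As
  $X_{S'}$ agrees with $X_e$ around a point of $e$ close to $S'$, the claim follows
  again.

  Hence Lemma \ref{lem-cocycle}\,\ref{cocycle-b} applies. It shows that
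  $\pi_S^*\Psi_S\cdot Z$ depends only on $Z$ and the germ of $A_S$, and that
  $\pi_S$ maps its support into $|A_S|$. The later factors can only shrink the
  support.
\end{proof}

Taking single vertices as pieces, we obtain
\begin{equation} \label{eq-support}
  \pi_V(|\calZ_C|)\subset|\calM_V|\qquad\text{for all vertices $V$ of $C$}.
\end{equation}
By Remark \ref{rem-near}, $\calZ_C$ is therefore supported on curves in $X$.

\begin{lemma} \label{lem-cells}
  In Construction \ref{con-Z} let $C$ have type $\alpha$, and assume that
  $\dim\calM(\alpha)\ge\vdim(X,\Sigma)$. If $\calM(\alpha)$ is maximal, then
  $\calZ_C=\omega(\alpha)\cdot\calM(\alpha)$ for a number $\omega(\alpha)$ that
  depends only on $\alpha$. Otherwise $\calZ_C=0$.
\end{lemma}

\begin{proof}
  We can use the same $B$, $\pi_V$, and $\Phi_V$ for all curves of type $\alpha$.
  Moving $C$ in $\calM(\alpha)$ translates each $C_V$ along the minimal cell of
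  $X_V$, so the functions in $\pi_V^*\Phi_V$ are invariant in these directions.
  The same holds locally for $B$, since the tree keeps its shape and the root end
  stays in the same open cell of $X$. Thus the product defining $\calZ_C$ is
  locally invariant under translations along $\calM(\alpha)$. It is therefore zero
  there if $\dim\calM(\alpha)>\vdim(X,\Sigma)$, and a constant multiple of
  $\calM(\alpha)$ if the dimensions are equal.

  It remains to show that this multiple vanishes if a curve $C_0$ in the closure of
  $\calM(\alpha)$ has a vertex $V$ with $\rdim V<0$. We may take $C$ close to
  $C_0$, and partition its vertices into pieces $S$ as in Remark \ref{rem-near}.
  Grouping the factors of $\calZ_C$ accordingly, Lemma \ref{lem-exchange} applies
  with $\Psi_S=\prod_{W\in S}\pi_W^*\Phi_W$ and $A_S=\calZ_{C_S}$. For $S=S_V$ the
  local curve $C_S$ lies in a cell of dimension at least
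  $m_V>\vdim(X_V,\Sigma_V)$. So $A_S=0$ by the first paragraph, and hence
  $\calZ_C=0$.
\end{proof}

By Lemma \ref{lem-compare}, $\omega(\alpha)$ is the \emph{gluing weight} of
\cite{GO17}.

\begin{example}
  Let $X=L^2_1$. Let $C$ have two vertices $V_1,V_2$ of resolution dimension $0$
  over the origin. Suppose that they are joined, by edges of weights $d_1,d_2$ and
  lengths $l_1,l_2$, to a $3$-valent vertex $V_0$ at position $x$ on a ray, and
  that all other edges are ends. With the end at $V_0$ as the root, $B$ is locally
  $\calM_{0,\val V_1}\times\calM_{0,\val V_2}\times\RR^3$. The cocycle $\Phi_{V_0}$
  is the constant $\omega_{V_0}$. For $i=1,2$ the cocycle $\Phi_{V_i}$ cuts out the
  origin of $\calM_{0,\val V_i}$ and fixes the position $x-d_il_i$ of $V_i$. So
  \[ \calZ_C=\omega_{V_0}\omega_{V_1}\omega_{V_2}\cdot
     \max(0,x-d_1l_1)\cdot\max(0,x-d_2l_2)\cdot\RR^3, \]
  and $\omega(\alpha)=\omega_{V_0}\omega_{V_1}\omega_{V_2}\gcd(d_1,d_2)$. Compare
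  \cite[Example 3.16]{GMO17}.
\end{example}

\begin{definition}[Good vertices and weights] \label{def-good}
  By recursion on $c_V$, using Lemma \ref{lem-class}, a vertex $V$ is called
  \emph{good} if
  \begin{enumerate}
  \item \label{good-a}
    all vertices of the resolutions of $V$ in the complex $\calM_V$ are good, and
  \item \label{good-b}
    $\calM_V$ is balanced, with the weight $\omega_V$ if $\rdim V=0$ and the
    weights $\omega(\alpha)$ otherwise.
  \end{enumerate}
  In the second case of \ref{good-b} all maximal cells consist of resolutions, so
  their weights are defined by \ref{good-a}. In any complex $\mm X\Sigma$ we give a
  maximal cell the weight $\omega(\alpha)$ if its vertices are good, and the weight
  $0$ otherwise. For $\calM_V$ with $V$ good this agrees with \ref{good-b}, since
  $\calZ_{C_V}$ is the germ of $\calM_V$.
\end{definition}

\begin{theorem} \label{thm-main}
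  Let $C$ be a curve of degree $\Sigma$ in $X$ whose vertices are good. Then the
  weighted complex $\mm X\Sigma$ agrees with the cycle $\calZ_C$ near $C$.
\end{theorem}

\begin{proof}
  We use induction on the largest classification number of a vertex of $C$, for all
  targets at once. Both sides have pure dimension $\vdim(X,\Sigma)$ and are
  supported on curves in $X$. So it suffices to compare them around those curves
  $C'$ in $X$ near $C$ whose cell has at least this dimension.

  Suppose first that $C'$ has a vertex that is not good. Then $\mm X\Sigma$ is zero
  near $C'$ by definition. So is $\calZ_C$ by \eqref{eq-support}, since the curves
  in $\calM_V$ have only good vertices.

  Now let all vertices of $C'$ be good. Lemma \ref{lem-cells} says that
  $\mm X\Sigma=\calZ_{C'}$ near $C'$. For each vertex $V$ of $C$ we also have
  $\calM_V=\calZ_{\pi_V(C')}$ near $\pi_V(C')$. This holds by construction if
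  $\pi_V(C')$ is trivial, and by Lemma \ref{lem-class} and induction otherwise. The
  fans $B$ and $B_V$ for $C$ agree, near $C'$ and $\pi_V(C')$, with the fans $B$ and
  $B_{S_V}$ for $C'$. Thus $\Phi_V$ and $\prod_{W\in S_V}\pi_W^*\Phi_W$ cut out the
  same germ in $B_{S_V}$. Lemma \ref{lem-exchange}, applied to $C'$ with
  $X_{S_V}=X_V$, now shows that near $C'$
  \[ \calZ_C=\prod_V\pi_V^*\Phi_V\cdot B
     =\prod_V\prod_{W\in S_V}\pi_W^*\Phi_W\cdot B=\calZ_{C'}. \qedhere \]
\end{proof}

\begin{remark}
  In particular, a maximal cell has the same weight in the gluing cycles of all its
  faces with good vertices. This is \cite[Theorem 3.16]{GO17}. In
  \cite[Definition 3.11]{GO17} this property, for the resolutions in $\calM_V$, is
  a third condition for $V$ to be good. As it holds automatically, the two notions
  of a good vertex coincide.
\end{remark}

\begin{corollary} \label{cor-cycle}
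  If the curves in $\mm X\Sigma$ have only good vertices, then the gluing weights
  make $\mm X\Sigma$ a tropical cycle of dimension
  $|\Sigma|-3+\dim X-K_X\cdot\Sigma$.
\end{corollary}

\begin{proof}
  By Theorem \ref{thm-main} it agrees with such a cycle near each of its points.
\end{proof}

We say that a vertex \emph{occurs} in $\mm X\Sigma$ if it is a vertex of a curve in
this complex or, recursively, of a curve in $\calM_V$ for an occurring vertex $V$.
These are the vertices involved in the definition of the weights, and the ones over
which the induction in \cite[Corollary 3.18]{GO17} runs.

\begin{corollary} \label{cor-dim1}
  Assume that the vertices of resolution dimension $1$ occurring in $\mm X\Sigma$
  are good. Then all occurring vertices are good, and hence $\mm X\Sigma$ is a
  tropical cycle of the expected dimension.
\end{corollary}

\begin{proof}
  Let $V$ be an occurring vertex, so that $\rdim V\ge0$. By induction on $c_V$ it
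  satisfies Definition \ref{def-good}\,\ref{good-a}. If $\rdim V=0$ then $\calM_V$
  is an affine space, and if $\rdim V=1$ it is balanced by assumption. If
  $\rdim V\ge2$, the trivial curves have codimension at least $2$ in $\calM_V$. Every
  cell of codimension $1$ then consists of resolutions, and $\calM_V$ is balanced
  there by Theorem \ref{thm-main}.
\end{proof}

\begin{remark}
  The proof shows that for the vertices of resolution dimension $1$, taken in order
  of increasing classification number, only the one balancing condition along the
  trivial curves has to be checked. Note also that moduli data may have either sign,
  so the word ``variety'' in \cite[Corollary 3.17]{GO17} has to be read as ``cycle''.
\end{remark}

\appendix

\section{Comparison with gluing along diagonals} \label{sec-compare}

All cycles in this appendix are germs, and we omit obvious pull-backs of cocycles
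from the notation.

\begin{remark}[Diagonals] \label{rem-diag}
  Let $Y$ be a star of $X$. By Lemma \ref{lem-cocycle}\,\ref{cocycle-a} there is a
  cocycle $\delta$ with $\delta\cdot(Y\times Y)=\Delta_Y$. For a map
  $f:Z\to Y\times Y$, the cycle $f^*\Delta_Y\cdot Z$ is defined in
  \cite[Construction A.2]{GO17} as follows. One intersects $Z\times\RR^2$ with a
  specific cocycle that cuts out the diagonal of $Y\times\RR$, and then removes the
  factor $\Delta_\RR$. By Lemma \ref{lem-cocycle}\,\ref{cocycle-b} this cocycle may
  be replaced by $\delta\cdot\max(s,s')$, where $s,s'$ are the coordinates of
  $\RR^2$. The result is therefore just $f^*\delta\cdot Z$.

  For a cycle $Z$ in a vector space $U$ and an affine map $g$ sending it into $Y$,
  we claim that
  \begin{equation} \label{eq-graph}
    (g\times\id)^*\delta\cdot(Z\times Y)=\Gamma_g,
  \end{equation}
  where $\Gamma_g$ is the graph of $g$ over $Z$. Indeed, after passing to stars we
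  can write $\Gamma_g=\Psi\cdot(U\times Y)$. Identifying $Z\times Y$ with
  $\Gamma_g\times Y\subset U\times Y\times Y$, the left hand side becomes
  $\delta\cdot\Psi\cdot(U\times Y\times Y)=\Psi\cdot(U\times\Delta_Y)$, which is
  $\Gamma_g$.
\end{remark}

\begin{construction}[The gluing cycle of \cite{GO17}]
  A curve with \emph{bounded ends} is a curve cut off at an interior point of each
  end. We normalize $t$ to be $0$ at the cut point of the root, so that $a$ is the
  image of this point. Such curves then form an open subset of
  $T_n\times\RR^{n-1}\times\RR^N$, where the middle factor records the heights of
  the other cut points. The lattice points are the curves with integer lengths and
  $a\in\ZZ^N$. Evaluation at the cut points is linear by \eqref{eq-edge}. Let
  $\calM'_V$ be the preimage of the cycle $\calM_V$ in this space, for $n=\val V$.

  Cutting a curve $C$ of type $\alpha$ at an interior point of every edge gives a
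  tuple of curves with bounded ends. Near this tuple consider
  \[ Z'=\prod_e\ev_e^*\Delta_{X_e}\cdot\prod_V\calM'_V, \]
  where $e$ runs over the bounded edges, and $\ev_e$ evaluates at the two copies of
  the cut point on $e$. This cycle lies in the space $G$ of all tuples of curves in
  $\RR^N$ whose cut points match. The gluing cycle $\calZ(\alpha)$ is obtained from
  $Z'$ by dividing out the motions of the cut points on the bounded edges, pushing
  forward along the map that joins the pieces, and dividing out the lengths of the
  ends. This definition does not involve a root.
\end{construction}

\begin{proof}[Proof of Lemma \ref{lem-compare}]
  A point of $G$ is given by the position of the root of the whole curve, and a point
  of $T_{\val V}\times\RR^{\val V-1}$ for each $V$. We measure all heights from the
  root of the whole curve instead of the roots of the pieces, which is a unimodular
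  change of coordinates. Then $\prod_VT_{\val V}$ is identified with $T_n$ near $C$,
  since each $t_{jk}$ is a coordinate of one of the factors and all these coordinates
  arise. So locally $G=T_n\times\RR^E\times\RR^N$, where $E$ is the set of edges other
  than the root. In these coordinates the push-forward above is along the identity,
  and the three steps combine to the quotient map $q:G\to\mm{\RR^N}\Sigma$ by $\RR^E$
  and $\RR u$. We thus have to show that $Z'=q^{-1}(\calZ_C)$.

  By the choice of $\Phi_V$ we have
  \[ \calM'_V=\Phi_V\cdot(T_{\val V}\times\RR^{\val V-1}\times X_{e_V}). \]
  We compute $Z'$ by attaching one vertex $V$ at a time, moving away from the root.
  The evaluation $g$ at the cut point on $e_V$ maps the cycle glued so far into
  $X_{e_V}$. By Remark \ref{rem-diag} and \eqref{eq-graph}, intersecting with the
  diagonal for $e_V$ just eliminates the factor $X_{e_V}$ above by setting its
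  coordinate equal to $g$. In the end only the factor $X_{x_1}$ of the first vertex
  is left, and we obtain
  \[ Z'=\prod_V\Phi_V\cdot(T_n\times\RR^E\times X_{x_1})
       =q^{-1}\Big(\prod_V\pi_V^*\Phi_V\cdot B\Big)=q^{-1}(\calZ_C). \qedhere \]
\end{proof}

\end{document}
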